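# Every word-representable graph on n vertices is ⌈n/2⌉-representable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Halldórsson, Kitaev and Pyatkin asked how large the representation number of an $n$-vertex graph can be. The known bounds were about $n/2$ and $2n-4$. We prove the upper bound $\lceil n/2\rceil$, which determines the maximum to within one for every $n\ge3$. It follows that the worst-case length of a shortest representing word is $n^2/2+O(n)$. We also answer their question on computing approximate representations: for a fixed $k_0$, it is NP-hard to distinguish $k_0$-representable graphs from graphs with no representing word.

## 1. Introduction

A word over $V$ *represents* the graph $G=(V,E)$ if every vertex occurs in it, and two distinct letters alternate exactly when they are adjacent. If every letter occurs $k$ times, $G$ is *$k$-representable*. Every word-representable graph is $k$-representable for some $k$, and then also for all larger $k$ [9]. The least such $k$ is the *representation number* $R(G)$. Let $f(n)$ be its maximum over word-representable graphs on $n$ vertices.

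**Previous results.** Halldórsson, Kitaev and Pyatkin [5, 6] showed that $R(G_k)=k$ for $k\ge 2$. Here $G_k$ is the graph on $2k+1$ vertices obtained from $K_{k,k}$ by deleting a perfect matching and adding a universal vertex.

Their preprint [5] claimed $f(n)\le n$. That claim was withdrawn in the journal version [6], which proves $R(G)\le 2(n-\kappa)$ for non-complete graphs with clique number $\kappa$, and deduces $f(n)\le 2n-4$. To my knowledge this has remained the best general bound. Determining $f(n)$ is the first of the two open problems in [6].

Better bounds are known for special classes:

- $\lfloor n/2\rfloor$ for comparability graphs with $n\ge4$, by Hiraguchi's theorem [8] (see [1]);
- $2\lfloor 2n/3\rfloor$ for 3-colourable graphs [6];
- $\lceil n/4\rceil$ for bipartite graphs with $n\ge9$, by Colbrook and Drysdale [3].

Akgün, Gent, Kitaev and Zantema [1] state the conjecture that $G_k$ is extremal among graphs on $2k+1$ vertices, and verify it up to nine vertices.

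**New results.**

**Theorem 1.** *Every word-representable graph $G$ on $n\ge3$ vertices satisfies $R(G)\le\lceil n/2\rceil$.*

**Corollary 2.** *For every $n\ge3$,*
$$\lceil n/2\rceil-1\le f(n)\le\lceil n/2\rceil .$$
*The maximum, over word-representable graphs on $n$ vertices, of the length of a shortest representing word (uniform or not) is $n^2/2+O(n)$.*

Both values occur, since $f(6)=f(7)=f(8)=3$ by [1]. Theorem 1 falls one short of the conjecture in [1], which I do not settle in general. I do prove the conjecture for a class that contains the conjectured extremal graphs. A graph is *factor-critical* if deleting any one vertex leaves a graph with a perfect matching. For example, every Hamiltonian graph of odd order is factor-critical.

**Theorem 3.** *For $k\ge2$, the maximum representation number of a factor-critical word-representable graph on $2k+1$ vertices is exactly $k$.*

The second open problem in [6] asks for an algorithm that represents any $k$-representable graph with a number of copies bounded by a function of $k$. The next theorem rules out a polynomial-time algorithm unless P = NP.

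**Theorem 4.** *There is a constant $k_0$ such that it is NP-hard to distinguish $k_0$-representable graphs from graphs that are not word-representable.*

**Method.** We replace a representing word by an asymmetric integer distance on $V$. A travelling-salesman tour of cost $k$ for this distance gives a $k$-representation. A tour of cost about $n/2$ need not exist. The main step, Proposition 8, shows that the only obstruction is an independent set with few neighbours and a rigid circular structure. Such a set can be handled without visiting its vertices one at a time.

This division resembles the proof of Hiraguchi's inequality by chain covers and large antichains [14]. The states used below are the lattice points of an alcoved polytope [10], and are closely related to toric posets [4]. The proof of Theorem 1 uses no results from these papers.

## 2. Distances and chains

A *distance* for $G$ is a function $d:V\times V\to\mathbb Z$, possibly taking negative values, such that $d(u,u)=0$, the triangle inequality holds, and for $u\ne v$,
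$$d(u,v)+d(v,u)=1\ \text{ if }uv\in E,\qquad d(u,v)+d(v,u)\ge2\ \text{ if }uv\notin E .$$
Call this sum the *width* of the pair. The distance is *narrow* if every non-edge has width exactly 2.

For $\pi:V\to\mathbb Z$, replacing $d(u,v)$ by $d(u,v)+\pi(v)-\pi(u)$ gives another distance. We call this *regauging*. It preserves the sum of $d$ along every closed walk.

Suppose $w$ represents $G$. For a prefix $P$, let $h_P(v)$ be the number of occurrences of $v$ in $P$. Two letters $u,v$ alternate if and only if $h_P(v)-h_P(u)$ takes exactly two values as $P$ ranges over all prefixes, including the empty one. Hence
$$d_w(u,v)=\max_P\,\bigl(h_P(v)-h_P(u)\bigr)$$
is a distance for $G$.

**Lemma 5.**

(a) *Every word-representable graph has a narrow distance.*

(b) *Let $d$ be narrow. Let $V=X\cup Y\cup Z$ be a partition with $X\neq\emptyset$ and no edges between $Y$ and $Z$. By changing $d$ only on pairs with one end in $Y$ and the other in $Z$, we can obtain a narrow distance satisfying*
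$$d(z,y)=\min_{x\in X}\bigl(d(z,x)+d(x,y)\bigr)\qquad(z\in Z,\ y\in Y).\tag{1}$$

*Proof.* Regard a distance as a length function on the complete digraph. If the pair $a,b$ has width at least 3, we can *tighten* $(a,b)$: lower the length of that arc by one and recompute shortest walks. Every closed walk using the lowered arc has length at least $d(a,b)-1+d(b,a)\ge2$. So the result,
$$d'(u,v)=\min\{d(u,v),\ d(u,a)+d(a,b)-1+d(b,v)\},$$
is again a distance for $G$. Since $d'\le d$, the values on pairs of width at most 2 are unchanged. The sum of all widths decreases, so repeated tightening of $d_w$ proves (a).

For (b), delete all arcs from $Z$ to $Y$ and recompute shortest walks. Every walk from $Z$ to $Y$ now visits $X$. We obtain a distance that satisfies (1) and differs from the original only on $Z\times Y$.

Now repeatedly tighten pairs $(y_0,z_0)\in Y\times Z$ of width at least 3. Values involving $X$ do not change. Values $d(z,y)$ with $z\in Z$ and $y\in Y$ do not change either. Indeed, choose $x$ attaining (1) for $(z,y_0)$. Since $d(x,y)$ is unchanged,
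$$d(z,x)+d(x,y_0)+d(y_0,z_0)-1+d(z_0,y)\ \ge\ d(z,x)+d(x,y)\ \ge\ d(z,y).$$
Thus (1) persists until the distance is narrow. ∎

Fix a distance $d$. A *state* is a vector $h\in\mathbb Z^V$ with
$$h(v)-h(u)\le d(u,v)\quad\text{for all }u,v.$$
It *attains* the ordered pair $(u,v)$ if equality holds. States are closed under pointwise maxima and under adding an integer to all coordinates. We write the latter as $h+j$, and write $e_v$ for the unit vector at $v$.

A *closed chain with $k$ rounds* is a sequence of states $h_0\le h_1\le\dots\le h_s=h_0+k$. It *visits* $h$ if it contains $h+j$ for some integer $j$.

**Lemma 6.** *Any two states $h\le h'$ are joined by a sequence of states in which each step adds a unit vector. If a closed chain with $k\ge1$ rounds attains every ordered pair of distinct non-adjacent vertices, then $G$ is $k$-representable.*

*Proof.* Suppose $h\ne h'$. Draw an arc $u\to v$ when $u\ne v$ and $h$ attains $(u,v)$. The sum of $d$ along a directed cycle would be 0. By the triangle inequality this sum is at least the width of any two vertices on the cycle, so the digraph is acyclic.

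Let $S=\{v:h(v)<h'(v)\}$. If $v\in S$ and $u\to v$, then $u\in S$, because $h'$ is a state. So $S$ contains a source $v$. Then $h+e_v\le h'$ is a state, and we repeat.

Now refine the closed chain into unit steps, and write the letter $v$ for each step $e_v$. Every letter occurs $k$ times. Along the chain, $h(v)-h(u)$ takes two values if $uv\in E$ and at least three otherwise. So the word represents $G$. ∎

For $v\in V$ define
$$p_v(u)=-d(u,v),\qquad q_v(u)=d(v,u).$$
These are states by the triangle inequality. The state $p_v$ attains every pair $(u,v)$, and $q_v$ attains every pair $(v,u)$. Every state $h$ satisfies
$$p_v\le h-h(v)\le q_v.\tag{2}$$
Since all widths are at least 1, the vector $p_v-e_v$ is also a state, and
$$p_u\le p_v-e_v+d(u,v)\qquad(u\ne v).\tag{3}$$
If $d$ is narrow, then also $q_v\le p_v+2$.

## 3. Cycles and merging

A *cycle* in a finite set is a cyclic sequence of distinct elements. It need not follow edges of $G$. A cycle of length one has a single loop as its arc.

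A *cost system* is a finite set with integer arc costs $c(a,b)$ such that $c(a,a)=1$, $c(a,b)+c(b,a)\le2$, and every cycle has positive total cost. A narrow distance makes $V$ a cost system, with $c=d$ off the diagonal.

By (3), a cycle of cost $k$ through all of $V$ gives a closed chain with $k$ rounds that visits every $p_v$. So by Lemma 6,
$$\text{if a cycle through all of }V\text{ has cost }k,\text{ then }R(G)\le k.\tag{4}$$

Define the *weight* of an arc by $\omega(a,b)=2c(a,b)-1$. A cycle $C$ then has weight $\omega(C)=2c(C)-|C|$, which has the same parity as $|C|$. Call $C$ *good* if $\omega(C)\le0$, that is, if it costs at most $1/2$ per vertex. A *good cover* of a set is a partition of it into good cycles.

For a narrow distance and distinct $u,v\in V$, the sum $\omega(u,v)+\omega(v,u)$ is 0 on edges and 2 on non-edges. In particular, each edge of $G$ is a good cycle of length two.

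**Lemma 7.** *The following hold in any cost system.*

(a) *Disjoint cycles $C,D$ can be merged into one cycle on $C\cup D$ of weight at most $\omega(C)+\omega(D)+2$. Put $\mu=\omega(C)/|C|+\omega(D)/|D|$. The term $+2$ can be omitted if $\mu>0$. It can also be omitted if $\mu=0$ and $c(a,b)+c(b,a)=1$ for some $a\in C$, $b\in D$.*

(b) *Let $C$ have odd length and weight at most 1. Let $Y$ be a set of even size, disjoint from $C$, that has a good cover. Then some cycle on $C\cup Y$ has weight at most 1.*

*Proof.* (a) Choose arcs $(a,a')$ of $C$ and $(b,b')$ of $D$ uniformly and independently. Replace them by $(a,b')$ and $(b,a')$. The change in weight is an even integer with mean
$$\frac1{|C||D|}\sum_{a\in C,\,b\in D}\bigl(\omega(a,b)+\omega(b,a)\bigr)-\mu\ \le\ 2-\mu .$$
Cycles have positive cost, so $\mu>-2$ and the mean is less than 4. Under either extra hypothesis the mean is less than 2.

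(b) The cover of $Y$ has an even number of odd cycles, each of weight at most $-1$. Merge them in pairs by (a). This gives a good cover by even cycles. Merge these into $C$ one at a time, keeping the weight odd and at most 1. If the two weights at a step sum to at most $-1$, the general bound in (a) suffices. Otherwise they are 1 and 0, and then $\mu>0$. ∎

## 4. The decomposition

Write $N(S)$ for the set of vertices with a neighbour in $S$, and put $N_Z(S)=N(S)\cap Z$.

**Proposition 8.** *Let $d$ be a narrow distance for $G$. Either $V$ has a good cover, or, after regauging, there is a partition $V=X\cup Y\cup Z$ with the following properties.*

1. *$N(Z)\subseteq X$. The set $Y$ has even size and a good cover.*
2. *$Z$ is partitioned into nonempty classes $Z_0,\dots,Z_{r-1}$, where $r$ is odd and $r\le|Z|-|X|$.*
3. *For distinct $u,v\in Z$, the value $d(u,v)$ depends only on their classes, and equals 1 if the classes coincide.*
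4. *Some cycle of weight 1 consists of one vertex from each class.*

*Proof.* Call a partition $(X,Y,Z)$ *valid* if $N(Z)\subseteq X$, the set $Y$ has a good cover, and $X$ can be matched into $Z$ by edges of $G$. Parts may be empty. Note that $Z$ is then independent.

**Step 1: a valid partition exists.** This is the standard argument for perfect 2-matchings; compare [15]. Choose an independent set $Z$, possibly empty, maximising $|Z|-|N(Z)|$. Put $X=N(Z)$ and $Y=V\setminus(X\cup Z)$.

If some $A\subseteq X$ had $|N_Z(A)|<|A|$, then $Z\setminus N_Z(A)$ would be a better choice. So $X$ can be matched into $Z$, by Hall's theorem.

Every independent $I\subseteq Y$ has at least $|I|$ neighbours in $Y$, since otherwise $Z\cup I$ would be a better choice. For any $S\subseteq Y$, let $I$ consist of the vertices of $S$ with no neighbour in $S$. Then $N(S)\cap Y$ contains the disjoint sets $S\setminus I$ and $N(I)\cap Y$, so it has at least $|S|$ elements.

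By Hall's theorem, some permutation of $Y$ sends each vertex to a neighbour. Reversing one of its cycles negates the weight, so each of its cycles is good in at least one direction.

**Step 2: an extremal choice.** Fix a valid partition with $|Y|$ maximum. If $Z=\emptyset$, then $X=\emptyset$ and $V$ has a good cover. So assume $Z\ne\emptyset$. Maximality gives the following principle.

> **(M)** There are no $A\subseteq X$ and $S\subseteq Z$, not both empty, such that $N_Z(A)\subseteq S$, the set $A\cup S$ has a good cover, and $X\setminus A$ can be matched into $Z\setminus S$.

Otherwise we could move $A\cup S$ into $Y$.

Call a set $S\subseteq Z$ *spare* if $X$ can be matched into $Z\setminus S$. Subsets of spare sets are spare, and spare sets have at most $|Z|-|X|$ elements. By (M) with $A=\emptyset$, no good cycle in $Z$ is spare. Moreover,
$$|N_Z(A)|>|A|\quad\text{for every nonempty }A\subseteq X.\tag{5}$$
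Indeed, if equality held, the matching edges at $A$ would form a good cover of $A\cup N_Z(A)$, contradicting (M). By (5) and Hall's theorem, every single vertex of $Z$ is spare.

If $|Y|$ were odd, its cover would contain a cycle of weight at most $-1$. Merge this cycle with the loop at some $z\in Z$, which has weight 1. Here $\mu>0$, so Lemma 7(a) gives a good cycle. We could then move $z$ into $Y$. Thus $|Y|$ is even.

**Step 3: the exchange argument.**

*Claim. Let $C$ be a cycle in $Z$ of length $\ell\ge3$ with $\omega(C)\le1$. If deleting any two consecutive vertices of $C$ leaves a spare set, then $C$ is spare.*

Suppose $C$ is not spare. By Hall's theorem,
$$\delta=\max_{A\subseteq X}\bigl(|A|-|N_Z(A)\setminus C|\bigr)\ge1.$$
Take an inclusion-minimal maximiser $A$, and put $B=N_Z(A)\setminus C$.

For $A'\subseteq X\setminus A$, comparing $A\cup A'$ with $A$ gives $|N_Z(A')\setminus(B\cup C)|\ge|A'|$. So $X\setminus A$ can be matched into $Z\setminus(B\cup C)$. To contradict (M), it therefore suffices to find a good cover of a set
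$$A\cup B\cup C',\qquad\text{where } N_Z(A)\cap C\subseteq C'\subseteq C.\tag{6}$$

By hypothesis, $A$ can be matched into $B\cup\{u,v\}$ for any two consecutive vertices $u,v$ of $C$. Hence $\delta\in\{1,2\}$. In each case we define cyclically indexed sets $K_1,\dots,K_t\subseteq C$ and directed subpaths $L_1,\dots,L_t$ of $C$.

- *Case $\delta=1$.* List $N_Z(A)\cap C$ as $s_1,\dots,s_t$ in the order of $C$. By (5), $t\ge2$. Let $K_i=\{s_i\}$, and let $L_i$ be the subpath from $s_i$ to $s_{i+1}$.
- *Case $\delta=2$.* Put $t=\ell$ and write $C=(s_1,\dots,s_t)$. Let $K_i=\{s_i,s_{i+1}\}$, and let $L_i$ be the subpath $s_i,s_{i+1},s_{i+2}$.

In both cases, each arc of $C$ lies in exactly $\delta$ of the paths $L_i$.

In both cases there is also a perfect matching between $A$ and $B\cup K_i$. For $\delta=2$ this was just noted. For $\delta=1$, choose $x\in A$ adjacent to $s_i$. Minimality of $A$ and Hall's theorem match $A\setminus\{x\}$ onto $B$.

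Among these perfect matchings choose $M_i$ to minimise
$$g(M)=\sum_{zx\in M,\ z\in Z,\ x\in A}\omega(z,x).$$

Direct the edges of $M_i$ from $Z$ to $A$, and those of $M_{i+1}$ from $A$ to $Z$. A common edge gives a cycle of length two. The resulting digraph consists of one directed path $P_i$ and some cycles, all vertex-disjoint. The path $P_i$ has the same first and last vertices as $L_i$.

Since $\omega$ is antisymmetric on edges, this digraph has total weight $g(M_i)-g(M_{i+1})$. Each of its cycles has weight zero, because otherwise switching along that cycle would improve $M_i$ or $M_{i+1}$. Therefore
$$\omega(P_i)=g(M_i)-g(M_{i+1}).$$

Let $C_i$ be the cycle obtained from $C$ by replacing $L_i$ with $P_i$. The weights $\omega(P_i)$ telescope, so
$$\sum_{i=1}^t\omega(C_i)=(t-\delta)\,\omega(C)<t .$$
Weights are integers, so some $C_i$ is good. Together with the zero-weight cycles of the same digraph, it forms a good cover of a set of the form (6). (When $\delta=2$, the vertex $s_{i+1}$ lies in both matchings, so it is still covered.) This proves the claim.

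**Step 4: every cycle in $Z$ has weight at least 1, and those of weight 1 are spare.**

A loop has weight 1 and is spare. A cycle of length two in $Z$ has weight 2. A cycle of length three costs at least 2 by the triangle inequality, so it has weight at least 1. If its weight is 1, it is spare by the claim.

Suppose a cycle of length four in $Z$ were good, so that it costs at most 2. Skipping any one vertex gives a cycle of length three and weight 1, which is spare. By the claim, the good cycle would itself be spare, which is impossible. So cycles of length four have weight at least 2.

Hence, for distinct $u,a,b,v\in Z$,
$$\omega(u,v)=2-\omega(v,u)\le\omega(u,a)+\omega(a,b)+\omega(b,v).$$
Thus deleting two consecutive vertices from a cycle of length at least five does not increase its weight. By induction on the length, every such cycle has weight at least 1. If its weight is exactly 1, every such deletion leaves a cycle of weight 1, which is spare by induction. The claim then shows that the cycle is spare.

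**Step 5: the classes.** By Step 4, for small $\varepsilon>0$ the arc lengths $d(u,v)-\frac12-\varepsilon$ on distinct $u,v\in Z$ admit no negative cycle. Shortest-path potentials therefore give $\theta:Z\to\mathbb R$ with $d(u,v)+\theta(v)-\theta(u)>\frac12$. All pairs in $Z$ have width 2, so
$$\theta(u)+\tfrac12<\theta(v)+d(u,v)<\theta(u)+\tfrac32\qquad(u\ne v).\tag{7}$$

For every $z\in Z$, colour the points of $\theta(z)+\mathbb Z$ red and those of $\theta(z)+\frac12+\mathbb Z$ blue. By (7), no point gets both colours. Number the maximal monochromatic runs of consecutive coloured points from left to right as $\rho_j$ $(j\in\mathbb Z)$, giving red runs even indices.

Translation by $\frac12$ preserves order and exchanges the colours. So it maps each $\rho_j$ to $\rho_{j+r}$, for one fixed odd $r\ge1$.

Regauging by $\pi$ and replacing $\theta$ by $\theta-\pi$ preserves (7) and the colouring. We may thus assume that every $\theta(z)$ lies in one of $\rho_0,\rho_2,\dots,\rho_{2r-2}$. Put $Z_i=\{z:\theta(z)\in\rho_{2i}\}$. These $r$ sets are nonempty.

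For distinct $u\in Z_i$ and $v\in Z_j$, the three points in (7) lie in the runs numbered $2i+r$, $\ 2j+2r\,d(u,v)$ and $2i+3r$. Hence
$$r/2<r\,d(u,v)+j-i<3r/2.\tag{8}$$
This determines $d(u,v)$ from $i$ and $j$, and gives $d(u,v)=1$ when $i=j$.

Choose one vertex from each class, and visit the classes in steps of $(r+1)/2$ modulo $r$. This gives a single cycle, since $(r+1)/2$ is coprime to $r$. For $r\ge3$, the middle expression in (8) equals $(r+1)/2$ on each arc. Summing over the arcs shows that the cycle has cost $(r+1)/2$, and so weight 1. For $r=1$ the cycle is a loop, also of weight 1. By Step 4 the cycle is spare, so $r\le|Z|-|X|$. ∎

## 5. Proof of Theorem 1

We prove the bound for connected graphs with $n\ge2$. This suffices: for $k=\lceil n/2\rceil\ge2$, concatenating $k$-uniform words for the components represents their disjoint union.

Take a narrow distance $d$ and apply Proposition 8.

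### Case A: $V$ has a good cover

If $n$ is odd, apply Lemma 7(b) to one odd cycle of the cover and the remaining vertices. This gives a cycle through $V$ of weight at most 1.

If $n$ is even, first merge the odd cycles in pairs, obtaining a good cover by even cycles. Any two even good cycles joined by an edge of $G$ merge into a good cycle by Lemma 7(a), since their weights either sum to at most $-2$ or are both zero. As $G$ is connected, we end with one good cycle through $V$.

In either case, (4) gives $R(G)\le\lceil n/2\rceil$.

### Case B: there is a partition $(X,Y,Z)$ as in Proposition 8

Since $G$ is connected, $X\ne\emptyset$. By Lemma 5(b) we may assume (1). This changes no value of $d$ inside $Y$ or inside $Z$, so the conclusions of Proposition 8 still hold. We build a closed chain in three stages.

**Stage 1: a tour of $Y$ and the classes.** For a class $Z_i$, put
$$t_i=\max_{z\in Z_i}p_z,\qquad b_i=\max_{z\in Z_i}(p_z-e_z).$$
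We have $p_z(z')=-1$ for distinct $z,z'\in Z_i$. So $t_i$ vanishes on $Z_i$, and for each $S\subseteq Z_i$,
$$t_i-\sum_{z\in S}e_z=\max\Bigl(\{p_z-e_z:z\in S\}\cup\{p_z:z\in Z_i\setminus S\}\Bigr)$$
is a state. We can therefore pass from $b_i$ to $t_i$ by raising the coordinates in $Z_i$ once each, in any order. Call this passage the *block* of $Z_i$.

For $y\in Y$, put $b_y=t_y=p_y$. Define costs on the disjoint union of $Y$ and $\{0,\dots,r-1\}$ as follows. Loops cost 1. Between two vertices of $Y$, or between two classes, use $d$. Finally, put
$$c(y,i)=\min_{z\in Z_i}d(y,z),\qquad c(i,y)=\max_{z\in Z_i}d(z,y).$$
By narrowness, $c(y,i)+c(i,y)=2$. For all elements $\alpha,\beta$ of this set,
$$t_\alpha\le b_\beta+c(\alpha,\beta).$$
This follows from (3) when $\alpha\ne\beta$, and is clear for loops.

Thus a cycle of cost $k$ gives a closed chain with $k$ rounds that visits $b_\alpha$ and then $t_\alpha$ for each of its elements $\alpha$. If the cycle contains a class, this chain is nonconstant, so $k>0$. Cycles within $Y$ also have positive cost. Hence we have a cost system.

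The classes form a cycle of odd length and weight 1, and $Y$ has even size and a good cover. By Lemma 7(b), there is a closed chain with at most
$$(|Y|+r+1)/2$$
rounds that visits every $p_y$ and contains the block of every class. Refine it into unit steps.

**Stage 2: one extra round for each $x\in X$.** Define the state
$$m_x=\max\Bigl(q_x,\ \max_{z\in Z}\bigl(p_z+2-d(z,x)\bigr)\Bigr).$$
By (3) and narrowness, $q_x\le m_x\le p_x+2$.

For $y\in Y$ and $z\in Z$ we have $d(z,x)+d(x,y)+d(y,z)\ge2$, because $y$ and $z$ are non-adjacent. Consequently
$$m_x(y)=d(x,y),\qquad m_x(z)=2-d(z,x).\tag{9}$$

For each $x\in X$, select one step $h\to h+e_x$ of the chain from Stage 1, and put $j=h(x)$. By (2), we may replace this step with
$$h\ \le\ q_x+j\ \le\ m_x+j\ \le\ p_x+j+2\ \le\ h+e_x+1,$$
adding 1 to all later states. This adds one round. It keeps all previously visited states, and it does not interrupt any block.

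After all these replacements, refine into unit steps again. The number $k$ of rounds now satisfies
$$2\le k\le|X|+\frac{|Y|+r+1}{2}\le\frac{n+1}{2},\tag{10}$$
where the last inequality uses $r\le|Z|-|X|$.

The chain attains the following ordered pairs.

- Every $(u,v)$ with $v\in X\cup Y$ is attained by $p_v$.
- Every $(x,z)\in X\times Z$ is attained by $q_x$.
- For $(y,z)\in Y\times Z$, choose $x$ attaining the minimum in (1). By (9), $m_x(z)-m_x(y)=2-d(z,y)=d(y,z)$.
- If $z\in Z_i$ and $z'\in Z\setminus Z_i$, then $t_i(z)=0$ and $t_i(z')=-d(z',z)$. So $t_i$ attains $(z',z)$.

**Stage 3: pairs inside a class.** Extend the chain periodically in both directions. For an integer $j$, let $\sigma_j$ be the order in which the coordinates in $Z_i$ reach the value $j$. If $z$ precedes $z'$ in some $\sigma_j$, then some state has $h(z)-h(z')=1$, and so attains $(z',z)$.

The block of $Z_i$ determines $\sigma_j$ for exactly one residue $j$ modulo $k$. Since $k\ge2$, reordering the block does not affect $\sigma_{j+1}$. Reorder it to be the reverse of $\sigma_{j+1}$. Now every ordered pair inside $Z_i$ is attained.

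Only states strictly inside the block have changed, and only in the coordinates $Z_i$. So we can do this for every class without losing any pair listed above.

By Lemma 6 and (10), $R(G)\le\lfloor(n+1)/2\rfloor=\lceil n/2\rceil$. ∎

## 6. Proofs of Corollary 2 and Theorem 3

*Proof of Corollary 2.* Both upper bounds follow from Theorem 1. The lower bound on $f(n)$ is trivial for $n\le4$. For $n\ge5$, put $k=\lceil n/2\rceil-1$ and take $G_k$, adding an isolated vertex if $n$ is even. This gives $f(n)\ge k$.

For the length, let $w$ be any word representing $G_k$, and let $t$ be the largest multiplicity of a letter in $w$. The vectors $h_P$, followed by the constant vector $t$, form a closed chain for $d_w$. This chain has $t$ rounds and attains every pair, so $t\ge k$ by Lemma 6.

The multiplicities of adjacent letters differ by at most one, and $G_k$ has a universal vertex. So every letter occurs at least $k-2$ times, and
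$$|w|\ge(2k+1)(k-2)=n^2/2-O(n).\qquad∎$$

*Proof of Theorem 3.* The graph $G_k$ is factor-critical, because deleting its universal vertex leaves a graph with a perfect matching. This gives the lower bound.

For the upper bound we use Lovász's ear decomposition [11]. Every factor-critical graph with at least three vertices can be built from an odd cycle of the graph by successively adding *ears*. An ear is a path of odd length whose ends, possibly equal, are old vertices and whose inner vertices are new.

Fix a narrow distance. We maintain a good cycle $C$ through all vertices added so far. The initial cycle is good in one of its two directions. The length $\ell$ of $C$ is always odd, so $\omega(C)\le-1$.

Suppose the next ear has inner vertices $u_1,\dots,u_{2j}$ with $j\ge1$. Insert this path into a uniformly random arc of $C$, in a uniformly random direction. The weights of the path in its two directions cancel. Each of $u_1$ and $u_{2j}$ has a neighbour on $C$. So the mean weight of the new cycle is at most
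$$\omega(C)\Bigl(1-\frac1\ell\Bigr)+\frac{4\ell-4}{2\ell}\le1-\frac1\ell<1 .$$
Some choice is therefore good. At the end, (4) gives $R(G)\le k$. ∎

## 7. Proof of Theorem 4

We first need a bound in terms of the maximum degree. For related degree bounds, see [7].

**Lemma 9.** *A 3-colourable graph with maximum degree at most $\Delta$, where $\Delta\ge1$, is $(12\Delta^2+2)$-representable.*

*Proof.* Let the colour classes be $V_0,V_1,V_2$, with indices modulo 3. Greedily partition each class into at most $\Delta^2$ sets whose members have pairwise disjoint neighbourhoods.

Start with the word $(V_0V_1V_2)^{12\Delta^2+2}$, writing each class in a fixed order. Reverse each class in the first round, and leave the second round unchanged. Then no two letters of one class alternate.

For each set $S\subseteq V_i$ of the partition, reserve two factors $V_iV_{i+1}$ in the remaining rounds, with all reserved factors disjoint. Rewrite the first of the two in this order:

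1. the letters of $V_i\setminus S$;
2. the letters of $V_{i+1}\setminus N(S)$;
3. each $s\in S$ in turn, followed immediately by its neighbours in $V_{i+1}$.

Rewrite the second in the same way, with the order of $S$ reversed.

The restriction of the word to any edge is unchanged, so it alternates. If $s\in S$ and $v\in V_{i+1}$ are non-adjacent, their order is reversed in at least one reserved factor and unchanged in the first two rounds. So they do not alternate. ∎

We reduce from 2-colourability of 3-uniform hypergraphs, which is NP-complete [12]. The reduction tracks the imbalance of an orientation around cycles, a classical tool in the study of cover graphs; see [13, 2].

**Construction.** For each hyperedge take the cylinder $C_9\,\square\,P_{19}$. Its layers are numbered $0,\dots,18$, and each layer is a cycle traversed in the order $v_0,\dots,v_8$.

- In layer 0, identify $v_0,v_3,v_6$. This produces three directed triangles. Label them by the three elements of the hyperedge.
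- In layer 18, add the chords $v_0v_3$ and $v_0v_5$. They split the layer into two 4-cycles and a 5-cycle.

For each element of the hypergraph, list the triangles labelled by it. Join each two consecutive triangles through a new triangle, forming $C_3\,\square\,P_3$ with the directions aligned. The resulting undirected graph $G$ has linear size and maximum degree at most 15.

**If $G$ is word-representable, the hypergraph is 2-colourable.** Take a narrow distance. The costs of the two directions of a cycle of $G$ sum to its length. Both costs are at least 1, and both are at least 2 if the cycle contains a non-adjacent pair. Hence all the squares of the construction, including the two 4-cycles in layer 18, have weight 0. The triangles and the 5-cycles above have weight $\pm1$.

Summing over a band of squares shows that its two boundaries have equal weight. So all triangles labelled $\alpha$ have a common weight $s(\alpha)\in\{1,-1\}$. For a hyperedge $\{\alpha,\beta,\gamma\}$, the sum $s(\alpha)+s(\beta)+s(\gamma)$ equals the weight of the 5-cycle in layer 18, which is $\pm1$. Thus $s$ is a proper 2-colouring of the hypergraph.

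**If the hypergraph is 2-colourable, $G$ is 3-colourable.** Let $s$ be a proper colouring with values $\pm1$. We colour $G$ with $\mathbb Z_3$, and call the colour difference along a directed edge its *step*.

Give each identified vertex colour 0. Colour each triangle labelled $\alpha$ so that all its steps equal $s(\alpha)$. In layer 0 of a cylinder, six steps then equal some $\eta\in\{1,-1\}$ and three equal $-\eta$.

Given a coloured layer, we can properly colour the next layer in either of two ways:

- add 1 to every colour, which keeps all the steps;
- at a vertex with incoming step $\epsilon$ and outgoing step $-\epsilon$, add $2\epsilon$, and add $\epsilon$ at all other vertices, which swaps these two steps.

At most $6\cdot3=18$ swaps turn the sequence of steps into
$$\eta\cdot(1,-1,1,-1,1,-1,1,1,1).$$
With these steps in layer 18, both chords are properly coloured.

Finally, the colourings of two consecutive triangles with the same label differ by a constant $a\in\mathbb Z_3$. Colour the triangle between them by shifting the first by a constant outside $\{0,a\}$.

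By Lemma 9, $G$ is then $k_0$-representable with $k_0=12\cdot15^2+2$. This proves Theorem 4. ∎

A proposed representing word can be checked in polynomial time. So, unless P = NP, no polynomial-time algorithm finds a representing word for every $k_0$-representable graph.
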